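\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb}
\usepackage{amsmath,esint}
\usepackage{hyperref}
\usepackage[top=1in, left=1in, right=1in, bottom=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}

\title[Boundary Harnack on open sets]{The Inhomogeneous Boundary Harnack Principle on Arbitrary Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a boundary Harnack principle with right hand side for $p$-Laplace type and fully nonlinear equations on arbitrary open sets. The only hypothesis is a Dini condition on the growth of the denominator. For bounded right hand sides and $1<p<n$, the exponent in this condition is optimal. For the $p$-Laplacian on Lipschitz domains, with any constant and any $1<p<\infty$, we find a condition which is both necessary and sufficient.
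\end{abstract}

\maketitle

\section{Introduction}

This paper continues the study of the boundary Harnack principle (BHP) with right hand side, begun by Allen and Shahgholian \cite{AS} and extended to nonlinear equations by Allen, Kriventsov and Shahgholian \cite{AKS}. The latter work treats fully nonlinear and $p$-Laplace equations on Lipschitz domains with small constant. It also treats the Laplacian on nontangentially accessible (NTA) domains, for solutions bounded below by a power $\beta<2$ of the distance to the boundary. These results come from a metatheorem which requires, among other things, a one-sided NTA domain, H\"older continuity of quotients for the homogeneous equation, and power growth. Here we remove the first two requirements and weaken the third to a Dini condition.

Informally, a bounded right hand side can move a solution of the $p$-Laplace equation by $r^{p'}$ at scale $r$.\footnote{We always take $n\geq 2$, $1<p<\infty$, $p'=p/(p-1)$ and $m=\max\{p,2\}$.} If the solution has size $\omega(r)$ at that scale, the relative error is $\epsilon(r)=r^{p'}/\omega(r)$, and the question is how these errors accumulate. When $p>2$, the answer turns out to depend on the geometry.

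Right hand sides in $L^q$ were treated by Ros-Oton and Torres-Latorre \cite{RT}, for linear operators and small Lipschitz constant, with applications to free boundaries. The homogeneous BHP for the $p$-Laplacian is due to Lewis and Nystr\"om on Lipschitz domains (see \cite{LN}), and Hara \cite{Ha} has recently proved it on all uniform (one-sided NTA) domains. He also allows monotone operators and potentials, but the two functions must solve the same homogeneous equation. For homogeneous fully nonlinear equations on uniform domains see \cite{Ha2}. In the linear theory, the idea of replacing geometry by information on sublevel sets goes back to \cite{BB,Aik}; see also \cite{MTV}.

To state our results, let $\Omega\subset B_1$ be any open set, and let
\begin{equation}\label{e:setting}
u,v\in C(B_1),\qquad u>0 \text{ in }\Omega,\qquad 0\leq v\leq 1,\qquad u=v=0\text{ on }B_1\setminus\Omega.
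\end{equation}
Our growth condition is that, for some $\kappa>0$,
\begin{equation}\label{e:growth}
|B_r(x)\cap\{0<u<\omega(r)\}|\leq(1-\kappa)|B_r|\qquad\text{for all }x\in B_{3/4},\ 0<r\leq \tfrac14 .
\end{equation}
Suppose, for example, that $\partial\Omega$ is porous, meaning that each such ball contains a ball of radius $2cr$ which misses $\partial\Omega$. This is so on one-sided NTA domains. Then a pointwise bound $u\geq\omega(\operatorname{dist}(\cdot,B_1\setminus\Omega))$, with $\omega$ increasing, gives \eqref{e:growth} with $\omega(cr)$ and $\kappa=c^n$.

We write $\cL u=\operatorname{div}\cA(x,\nabla u)$, where $\cA$ is a Carath\'eodory function with
\begin{equation}\label{e:struc}
\begin{gathered}
\cA(x,s\xi)=s^{p-1}\cA(x,\xi)\quad(s>0),\qquad |\cA(x,\xi)|\leq\Lambda|\xi|^{p-1},\\
(\cA(x,\xi)-\cA(x,\xi'))\cdot(\xi-\xi')\geq\Lambda^{-1}(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2 .
\end{gathered}
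\end{equation}
Inequalities involving $\cL$ are understood weakly, for functions in $W^{1,p}_{\rm loc}(\Omega)$. Throughout, $\epsilon$ denotes a positive nondecreasing function on $(0,1]$.

\begin{theorem}\label{t:main}
Let $\max\{1,n/p\}<q\leq\infty$ and $\zeta=\frac{p-n/q}{p-1}$. Let $u,v$ satisfy \eqref{e:setting} and
\[
\cL u\leq f,\qquad \cL v\geq -f\qquad\text{in }\Omega,
\]
where $f\geq0$ and $\|f\|_{L^q}\leq1$. Assume \eqref{e:growth} with $\omega(r)=r^\zeta/\epsilon(r)$, where
\begin{equation}\label{e:dini}
\int_0^1\epsilon(r)^{\min\{1,p-1\}}\,\frac{dr}{r}<\infty .
\end{equation}
Then there is a constant $C=C(n,p,q,\Lambda,\kappa,\omega)$ such that
\[
\frac vu\leq C\quad\text{in }\Omega\cap B_{1/2}.
\]
If $f=0$, it is enough to have \eqref{e:growth} with $\omega(r)=c\exp(-r^{-\beta})$ for some $0<\beta<1/m$.
\end{theorem}

For bounded $f$ this covers every power $\omega(r)=cr^\beta$ with $\beta<p'$. No sign or smallness is required of the right hand sides.

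Next let $F(X,\xi)$ be as in \cite{AKS}. That is, $F$ is positively homogeneous of degree one and
\begin{equation}\label{e:F}
P^-(X-X')-M|\xi-\xi'|\leq F(X,\xi)-F(X',\xi')\leq P^+(X-X')+M|\xi-\xi'|,
\end{equation}
where $P^\pm$ are the Pucci operators with fixed ellipticity constants.

\begin{theorem}\label{t:fully}
Let $u,v$ satisfy \eqref{e:setting}, with $F(D^2u,\nabla u)\leq1$ and $F(D^2v,\nabla v)\geq-1$ in $\Omega$ in the viscosity sense. Assume \eqref{e:growth} with $\omega(r)=r^2/\epsilon(r)$, where $\int_0^1\epsilon(r)\frac{dr}r<\infty$. Then $v/u\leq C$ in $\Omega\cap B_{1/2}$, with $C$ depending only on $n,M,\kappa,\omega$ and the ellipticity constants.
\end{theorem}

For the $p$-Laplacian on Lipschitz domains we can say exactly when the principle holds. Let $\Gamma$ be the graph of an $L$-Lipschitz function $g$ with $g(0)=0$, where $L$ is arbitrary, and set
\[
d(x)=x_n-g(x'),\qquad D_r=\{|x'|<r,\ 0<d(x)<r\}.
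\]
Call a function \emph{admissible} if it is nonnegative and continuous in $D_1$ and vanishes continuously on $\Gamma\cap\{|x'|<1\}$. Fix an admissible $h$ with $\Delta_ph=0$ and $h(e_n/2)=1$, and define
\[
\Theta(x)=\int_{d(x)}^{3/4}\Big(\frac{s}{h(x',g(x')+s)}\Big)^{p-1}ds,\qquad x\in D_{1/2}.
\]

\begin{theorem}\label{t:lip}
Let $u,v$ be admissible and $0<\rho<1/2$.
\begin{enumerate}[\rm(a)]
\item There is a constant $C=C(n,p,L)$ such that, in $D_{1/2}$,
\begin{align*}
v&\leq C\,h\,\Theta^{\frac1{p-1}}&&\text{if }|\Delta_pv|\leq1\text{ and }v(e_n/2)=1,\\
v&\geq C^{-1}h\,\Theta^{\frac1{p-1}}&&\text{if }\Delta_pv\leq-1 .
\end{align*}
\item Suppose $\Theta\leq K$ in $D_{1/2}$. There are $\epsilon_0,C>0$, depending only on $n,p,L,K,\rho$, such that if $u(e_n/2)=v(e_n/2)=1$, $-1\leq\Delta_pu\leq\epsilon_0$ and $|\Delta_pv|\leq1$, then $v/u\leq C$ in $D_\rho$.
\item If $\Theta$ is unbounded in $D_\rho$, then $v/h$ is unbounded in $D_\rho$ for some admissible $v$ with $v(e_n/2)=1$ and $-1\leq\Delta_pv\leq0$.
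\end{enumerate}
\end{theorem}

When $p=2$, part (a) can also be derived from the Green function estimates of \cite{Bog}.

If $h\geq d^{p'}/\epsilon(d)$, then $\Theta$ is bounded as soon as $\int_0^1\epsilon^{p-1}\frac{dr}r<\infty$. For $p>2$ this is weaker than \eqref{e:dini}, and one might expect it to suffice in Theorem \ref{t:main} as well. Our last result shows that it does not.

\begin{theorem}\label{t:sharp}
Let $1<p<n$ and $\omega(r)=r^{p'}/\epsilon(r)$, with $\omega(r)/r$ nondecreasing. Assume that
\begin{equation}\label{e:div}
\int_0^1\Big(\epsilon(r)^{p-1}+\frac{\epsilon(r)}{\log(2+1/\epsilon(r))}\Big)\frac{dr}r=\infty .
\end{equation}
Then for every $T$ there are $\Omega,u,v$ satisfying \eqref{e:setting} and \eqref{e:growth}, with $\kappa=\kappa(n)$, such that $\Delta_pu=0$ and $-1\leq\Delta_pv\leq0$ in $\Omega$, but $\sup_{\Omega\cap B_{1/2}}v/u>T$.
\end{theorem}

So let $q=\infty$ and $p<n$. For $p\leq2$, condition \eqref{e:dini} is necessary and sufficient among such moduli; the case $p=2$ shows the same for Theorem \ref{t:fully} when $n\geq3$. For every $p<n$, the modulus $\omega(r)\approx r^{p'}\log^a(2/r)$ gives a BHP on all open sets if and only if $a>\max\{1,\frac1{p-1}\}$.

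Some questions remain open. For $2<p<n$ there is a factor $\log(1/\epsilon)$ between \eqref{e:dini} and \eqref{e:div}. For $p>2$, we do not know whether the exponent in \eqref{e:dini} can be raised to $p-1$ when $p\geq n$, or when $\Omega$ is NTA.

Theorem \ref{t:main} rests on two ingredients:
\begin{description}
\item[A] A De Giorgi iteration for the functions $(v-\lambda u)_+$.
\item[B] Hardy inequalities on the sublevel sets of $u$, obtained from the equation for $u$ and \eqref{e:growth}.
\end{description}
Iterating on these functions, with $\nabla u$ controlled by the logarithmic Caccioppoli inequality, is also the method of \cite{Ha}. There the integrability of a negative power of $u$ gives a superlinear recursion. Under \eqref{e:dini} there is no power to spare, so we use a linear recursion, whose steps in $\lambda$ are dictated by (B).

\section{An Abstract Comparison Theorem}\label{s:abstract}

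Let $0<\rho<R\leq1$, let $\Omega\subset B_R$ be open, and let $q$ be as in Theorem \ref{t:main}. Let $u,v\in C(B_R)$ be nonnegative and vanish outside $\Omega$, with $u\in W^{1,p}_{\rm loc}(\Omega)$. Put $E=\{v>u\}$. Let $f\geq0$, and let $\ell_k,\theta_k\geq0$, $k\geq k_1$, satisfy
\begin{equation}\label{e:sum}
\sum_k\big(\ell_k^{1/m}+\theta_k^{1/(m-1)}\big)<\infty .
\end{equation}
We make the following assumptions, in which $\phi\in W^{1,p}_0(\Omega)$ is arbitrary.
\begin{enumerate}
\item[(P1)] Bounds: $\|v\|_{W^{1,p}(B_R)}\leq K$ and $\|f\|_{L^q}\leq K$.
\item[(P2)] Equation: $\cL(\lambda u)-\cL v\leq f$ in $\Omega$ for every $\lambda\in[1,2]$.
\item[(P3)] Hardy inequality: $\int_E|\nabla u|^pv^{-p}|\phi|^p\leq K\int|\nabla\phi|^p$.
\item[(P4)] Thinness: for every $k\geq k_1$,
\[
\int_{E\cap\{v\leq2^{-k}\}}|\phi|^p\leq K\ell_k^p\int|\nabla\phi|^p,\qquad
\int_{E\cap\{v\leq2^{-k}\}}fv^{1-p}|\phi|^p\leq K\theta_k\int|\nabla\phi|^p .
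\]
\end{enumerate}

\begin{theorem}\label{t:abstract}
Assume (P1-4). There is a $\delta>0$, depending only on $n,p,q,\Lambda,\rho,R,K$ and the sequences $\ell_k,\theta_k$, such that if $v\leq u+\delta$ in $B_R$, then $v\leq2u$ in $B_\rho$.
\end{theorem}

\begin{proof}
We start with an energy inequality. Let $\lambda\in[1,2]$, $r<R$, and let $0\leq\eta\leq1$ vanish outside $B_r$, with $|\nabla\eta|\leq1/\tau$. Put
\[
w=(v-\lambda u)_+,\qquad D=\{w>0\}\cap B_r,\qquad G=|\nabla v|+\lambda|\nabla u| .
\]
By (P1), and (P3) applied to $v$ times a cutoff, $\int_DG^p\leq C(R-r)^{-p}$. For $s>0$ the function $(w-s)_+\eta$ has compact support in $\Omega$, so $w\eta\in W^{1,p}_0(\Omega)$. Testing (P2) with $(w-s)_+\eta^m$, using \eqref{e:struc}, and letting $s\to0$ gives
\[
\int_DG^{p-2}|\nabla w|^2\eta^m\leq CJ,\qquad J:=\int_D(\tau^{-1}G^{p-1}+f)\,w\eta .
\]
We now use $|\nabla w|\leq G$ if $p\geq2$, and H\"older's inequality if $p<2$. In both cases
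\begin{equation}\label{e:energy}
\int|\nabla(w\eta)|^p\leq CJ^{p/m}\Big(\int_DG^p\Big)^{1-p/m}+C\tau^{-p}\int_Dw^p .
\end{equation}

Next we extend (P4) to sets on which $v$ is small in $L^p$. By the H\"older and Sobolev inequalities there is a $\sigma=\sigma(n,p,q)>0$ with
\[
\int_Z(1+f)|\phi|^p\leq C|Z|^\sigma\int|\nabla\phi|^p\qquad\text{for every measurable }Z\subset\Omega .
\]
Fix $N$ with $(N-p)\sigma\geq p$. After adding $2^{-k}$ to them, we may assume that $\ell_k,\theta_k\geq2^{-k}$. Suppose $D\subset E$ and $\int_Dv^p\leq C2^{-Nk}$. Then $Z=D\cap\{v>2^{-k}\}$ has $|Z|^\sigma\leq C2^{-pk}$, and $v^{1-p}\leq2^{k(p-1)}$ on $Z$. Together with (P4) this gives
\begin{equation}\label{e:thin}
\int_D|\phi|^p\leq C\ell_k^p\int|\nabla\phi|^p,\qquad\int_Dfv^{1-p}|\phi|^p\leq C\theta_k\int|\nabla\phi|^p .
\end{equation}

We now choose the parameters of the iteration. For a large constant $A$ to be fixed below, let
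\[
\tau_{k+1}=\ell_k^{1/m},\qquad b_k=\theta_k+\frac{\ell_k}{\tau_{k+1}},\qquad e_{k+1}=A\,b_k^{1/(m-1)} .
\]
By \eqref{e:sum} there is a $k_0\geq k_1$ such that $b_k\leq1$ for $k\geq k_0$, $\sum_{k>k_0}e_k\leq\frac14$, and $\sum_{k>k_0}\tau_k\leq\frac{R-\rho}3$. Redefine $e_{k_0}=\frac14$ and $\tau_{k_0}=\frac{R-\rho}3$, and set
\[
\lambda_{k_0}=1,\quad\lambda_{k+1}=\frac{\lambda_k}{1-e_k},\qquad R_{k_0}=R-\tau_{k_0},\quad R_{k+1}=R_k-\tau_k .
\]
Then $\lambda_k\leq2$ and $R_k\geq\rho$. Let $0\le\eta_k\le1$ equal $1$ on $B_{R_{k+1}}$ and $0$ outside $B_{R_k}$, with $|\nabla\eta_k|\leq1/\tau_k$, and put
\[
\phi_k=(v-\lambda_ku)_+\eta_k,\qquad Y_k=e_k^{-p}\int|\nabla\phi_k|^p .
\]
We claim that $Y_k\leq2^{-Nk}$ for all $k\geq k_0$. For $k=k_0$ we have $w\leq\delta$ in \eqref{e:energy}, so $Y_{k_0}\leq C\delta^{p/m}$ when $\delta\le1$, and the claim holds for small $\delta$.

Assume the claim for $k$. We apply \eqref{e:energy} with $\lambda_{k+1}$ and $\eta_{k+1}$, so that $D=\{v>\lambda_{k+1}u\}\cap B_{R_{k+1}}$. On $D$ we have
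\[
\phi_k=v-\lambda_ku\geq e_kv,\qquad|\nabla v|\leq|\nabla\phi_k|+2|\nabla u| .
\]
Poincar\'e's inequality gives $\int_Dv^p\leq CY_k$, so \eqref{e:thin} is available. Taking $\phi=\phi_k$ in (P3) and \eqref{e:thin},
\[
\int_DG^p\leq CY_k,\qquad\int_Dv^p\leq C\ell_k^pY_k,\qquad\int_Dfv\leq C\theta_kY_k .
\]
Let $X=\int|\nabla\phi_{k+1}|^p$. By H\"older's inequality and \eqref{e:thin} with $\phi=\phi_{k+1}$,
\begin{align*}
J&\leq\frac1{\tau_{k+1}}\Big(\int_DG^p\Big)^{\frac1{p'}}\Big(\int_D\phi_{k+1}^p\Big)^{\frac1p}+\Big(\int_Dfv\Big)^{\frac1{p'}}\Big(\int_Dfv^{1-p}\phi_{k+1}^p\Big)^{\frac1p}\\
&\leq Cb_kY_k^{1/p'}X^{1/p}.
\end{align*}
Hence \eqref{e:energy} reads
\[
X\leq Cb_k^{p/m}Y_k^{1-1/m}X^{1/m}+Cb_k^pY_k .
\]
By Young's inequality $X\leq C_*b_k^{p/(m-1)}Y_k$, that is, $Y_{k+1}\leq C_*A^{-p}Y_k$. The constant $C_*$ does not depend on $A$, $k_0$ or $\delta$, so the choice $A^p=2^NC_*$ proves the claim.

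Finally, $\int_{\{v>2u\}\cap B_\rho}v^p\leq CY_k\to0$, and so the open set $\{v>2u\}\cap B_\rho$ is empty.
\end{proof}

The next lemma derives (P3) and (P4) from the growth condition.

\begin{lemma}\label{l:hardy}
Let $u$ be as in \eqref{e:setting} and satisfy \eqref{e:growth} and $\cL u\leq f$, with $f\geq0$ and $\|f\|_{L^q}\leq1$. Let $0<\ell_k\leq\frac14$ and $\theta_k$ be nonincreasing, with $\theta_k\to0$ and
\begin{equation}\label{e:choice}
\omega(\ell_k)\geq2^{1-k},\qquad\|f\|_{L^q}\,\ell_k^{p-n/q}\leq\theta_k2^{-k(p-1)}\qquad(k\geq k_1).
\end{equation}
Then for $k\geq k_1$ and $\phi\in W^{1,p}_0(\Omega\cap B_{3/4})$ with $\int|\nabla\phi|^p=1$,
\[
\int_\Omega|\nabla\log u|^p|\phi|^p\leq C,\quad\int_{\{0<u\leq2^{-k}\}}|\phi|^p\leq C\ell_k^p,\quad\int_{\{0<u\leq2^{-k}\}}fu^{1-p}|\phi|^p\leq C\theta_k ,
\]
where $C$ depends only on $n,p,q,\Lambda,\kappa$ and the sequence $(\theta_k)_{k\geq k_1}$.
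\end{lemma}

\begin{proof}
By Fatou's lemma we may take $\phi$ smooth with compact support, so that $I=\int|\nabla\log u|^p|\phi|^p$ is finite. Let $\chi$ be a Lipschitz function equal to $1$ on $[\frac12,1]$ and to $0$ outside $(\frac14,2)$, and put $\psi_j=\phi\,\chi(2^ju)$. Then
\[
\sum_j\int|\nabla\psi_j|^p\leq C(1+I).
\]
By \eqref{e:growth} and \eqref{e:choice}, for $j\geq k_1$ the function $\psi_j$ vanishes on a fraction $\kappa$ of every ball $B=B_{\ell_j}(x)$ with $x\in B_{3/4}$. As $pq'$ is below the Sobolev exponent, the Sobolev--Poincar\'e inequality gives
\[
\int_B|\psi_j|^p\leq C\ell_j^p\int_B|\nabla\psi_j|^p,\qquad\int_Bf|\psi_j|^p\leq C\|f\|_{L^q}\,\ell_j^{p-n/q}\int_B|\nabla\psi_j|^p .
\]
Sum over a cover of $B_{3/4}$ with bounded overlap, and then over $j\geq k$, to get
\begin{equation}\label{e:layers}
\int_{\{0<u\leq2^{-k}\}}|\phi|^p\leq C\ell_k^p(1+I),\qquad\int_{\{0<u\leq2^{-k}\}}fu^{1-p}|\phi|^p\leq C\theta_k(1+I).
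\end{equation}
On the other hand, test $\cL u\leq f$ with $|\phi|^pu^{1-p}$. By Young's inequality, \eqref{e:layers}, and $\int f|\phi|^p\leq C$,
\[
I\leq C+C\int fu^{1-p}|\phi|^p\leq C+C\theta_k(1+I)+C2^{k(p-1)} .
\]
Using one $k$ with $C\theta_k\leq\frac12$ we find $I\leq C$. The other two bounds now follow from \eqref{e:layers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Set
\begin{equation}\label{e:ell}
s_k=2^{(1-k)/\zeta},\qquad\ell_k=s_k\,\epsilon(s_k)^{1/\zeta},\qquad\theta_k=(2\epsilon(s_k))^{p-1}.
\end{equation}
For large $k$ we have $\ell_k\leq s_k\leq\frac14$, and so $\omega(\ell_k)=2^{1-k}\epsilon(s_k)/\epsilon(\ell_k)\geq2^{1-k}$. Thus \eqref{e:choice} holds. Since $\frac{p-1}{m-1}=\min\{1,p-1\}$, condition \eqref{e:dini} gives \eqref{e:sum}. If $f=0$ and $\omega(r)=c\exp(-r^{-\beta})$, take instead $\theta_k=0$ and $\ell_k=Ck^{-1/\beta}$ with $C$ large. Then \eqref{e:choice} holds for large $k$, and \eqref{e:sum} holds because $\beta m<1$.

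We apply Theorem \ref{t:abstract} on $\Omega\cap B_{3/4}$, with $\rho=\frac12$, to $u$, $\delta v$ and $2^pf$, where $\delta\leq1$. Property (P1) is Caccioppoli's inequality, obtained with the test functions $(v-s)_+\eta^p$. Property (P2) follows from homogeneity. Since $u<\delta v$ on $E$, Lemma \ref{l:hardy} gives (P3) and (P4). The constant $K$ is independent of $\delta$, and $\delta v\leq u+\delta$. Hence $\delta v\leq2u$ in $B_{1/2}$ for a fixed small $\delta$.
\end{proof}

\begin{remark}\label{r:carleson}
On Lipschitz or one-sided NTA domains, if $|\cL v|\leq f$, one may normalize $v$ at an interior point as in \cite{AKS}, since $v$ is then bounded on a smaller ball. We recall the proof of this Carleson estimate from \cite{DS}. Harnack chains give $v\leq C\operatorname{dist}(\cdot,\partial\Omega)^{-N}$, so a small positive power of $v$ has bounded integral. The extension of $v$ by zero satisfies $\cL v\geq-f$, and the local maximum estimate with that small exponent bounds $v$.
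\end{remark}

\begin{remark}
The case $f=0$ reaches domains which are not uniform. Above a $C^{0,\alpha}$ graph with $\alpha<1$, a vertical Harnack chain shows that a positive solution is at least $c\exp(-Cs^{1-1/\alpha})$ at height $s$ over the graph. A fixed fraction of any ball of radius $r$ lies at vertical distance at least $r/4$ from the graph. Theorem \ref{t:main} therefore applies whenever $\alpha>\frac m{m+1}$.
\end{remark}

\section{Fully Nonlinear Operators}

Here $v-\lambda u$ satisfies a uniformly elliptic inequality, so a growth lemma can take the place of the energy estimates. The argument is a variant of the one of De Silva and Savin \cite{DS}.

\begin{lemma}\label{l:growthlemma}
Let $w\geq0$ be continuous and bounded, with $P^+(D^2w)+M|\nabla w|\geq-2$ in $B_{2r}(x)$ in the viscosity sense, where $r\leq1$. If $|\{w=0\}\cap B_r(x)|\geq\kappa|B_r|$, then
\[
w(x)\leq(1-c)\sup_{B_{2r}(x)}w+Cr^2 ,
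\]
where $c\in(0,1)$ and $C$ depend only on $n,M,\kappa$ and the ellipticity constants.
\end{lemma}

\begin{proof}
Apply the Krylov--Safonov weak Harnack inequality to $\sup_{B_{2r}(x)}w-w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fully}]
Define $\ell_k$ by \eqref{e:ell} with $\zeta=2$. For large $k$ we have $\omega(\ell_k)\geq2^{-k}$, and both $\sum\ell_k$ and $\sum2^k\ell_k^2$ converge. With $c,C$ from Lemma \ref{l:growthlemma}, fix $N$ with $(1-c)^N\leq\frac14$. Starting from $e_{k_0}=\frac14$, $\lambda_{k_0}=0$ and $R_{k_0}=\frac34$, define
\[
e_{k+1}=\tfrac12e_k+CN2^{k+1}\ell_k^2,\qquad\lambda_{k+1}=\lambda_k+e_k,\qquad R_{k+1}=R_k-2N\ell_k .
\]
If $k_0$ is large, then $\lambda_k\leq1$ and $R_k\geq\frac12$ for all $k\geq k_0$. Let $\tilde v=2^{-k_0-2}v$. We claim that
\[
\tilde v\leq\lambda_ku+2^{-k}e_k\quad\text{in }B_{R_k}.
\]
This is clear for $k=k_0$. Assume it for $k$, and let $w=(\tilde v-\lambda_{k+1}u)_+$. By homogeneity, \eqref{e:F}, and the standard result on differences of viscosity solutions (see \cite{CIL} and \cite[Section 3]{AKS}), we have $P^+(D^2w)+M|\nabla w|\geq-2$ where $w>0$. The same holds where $w=0$, since these are minimum points. In $B_{R_k}$ we have $w\leq2^{-k}e_k$, and $w$ vanishes outside $\{0<u<2^{-k}\}$. By \eqref{e:growth}, Lemma \ref{l:growthlemma} applies on every ball $B_{2\ell_k}(x)\subset B_{R_k}$. Using it $N$ times gives
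\[
w\leq\tfrac14\,2^{-k}e_k+CN\ell_k^2=2^{-k-1}e_{k+1}\quad\text{in }B_{R_{k+1}},
\]
which is the claim for $k+1$. Letting $k\to\infty$, we obtain $\tilde v\leq u$ in $B_{1/2}$.
\end{proof}

\section{The $p$-Laplacian on Lipschitz domains}

We turn to Theorem \ref{t:lip}. Given $\xi\in\Gamma$, we write
\[
Q_r=\{|x'-\xi'|<r,\ 0<d(x)<r\},\qquad A_r=\xi+re_n .
\]
Constants may depend on $n,p,L$. Note that $d$ is comparable to the distance to $\Gamma$.

\subsection{Standard estimates}

If $a\geq0$ and $|\Delta_pa|\leq1$ in $B_{2r}$, the Harnack inequality and the gradient estimate \cite{Tr,To} give
\begin{equation}\label{e:harnack}
\sup_{B_r}\,(a+r|\nabla a|)\leq C\big(\inf_{B_r}a+r^{p'}\big).
\end{equation}
If instead $|\Delta_pa|\leq Kr^{-p}a^{p-1}$, this holds without the term $r^{p'}$, with $C$ depending on $K$. If $a\geq0$ and $\Delta_pa\leq-1$ in $B_r(x)$, a radial barrier gives $a(x)\geq cr^{p'}$. We also use the Carleson estimate of Remark \ref{r:carleson}, and Hardy's inequality
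\begin{equation}\label{e:hardy}
\int_{Q_r}\frac{|\phi|^p}{d^p}\leq C\int_{Q_r}|\partial_n\phi|^p
\end{equation}
for $\phi$ vanishing on $\Gamma$, which follows by integrating on vertical lines.

The one deep fact we need is due to Lewis and Nystr\"om \cite[Lemma 4.28]{LN}: there is a $d_0=d_0(n,p,L)>0$ such that
\begin{equation}\label{e:LN}
\frac1C\,\frac hd\leq|\nabla h|\leq C\,\frac hd\qquad\text{in }D_{7/8}\cap\{d<2d_0\}.
\end{equation}
By Schauder estimates, $h$ is then smooth in $D_{3/4}\cap\{d<d_0\}$, with $|D^2h|\leq Ch/d^2$. We fix $R_0=\frac15\min\{d_0,\frac18\}$.

\subsection{The upper bound lemma}

The next proof combines Picone's identity \cite{AH} with a choice of levels in the manner of Kilpel\"ainen and Mal\'y \cite{KM}.

\begin{lemma}\label{l:upper}
Let $a,b\in C^1(Q_{5R})$ be positive, with $a$ vanishing continuously on $\Gamma$, $|\Delta_pa|\leq1$, and $\Delta_pb$ locally bounded. Assume that in $Q_{5R}$
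\[
a\geq\frac{d^{p'}}K,\qquad\frac1{Kd}\leq|\nabla\log a|+|\nabla\log b|\leq\frac Kd,\qquad\frac{\Delta_pb}{b^{p-1}}-\frac{\Delta_pa}{a^{p-1}}\leq\frac1{a^{p-1}} .
\]
Then $z=\log(a/b)$ satisfies, for $0<r\leq R$ and with $C=C(n,p,L,K)$,
\[
z(A_r)\leq z(A_R)+C+C\int_r^R\Big(\frac s{a(A_s)}\Big)^{p-1}ds .
\]
\end{lemma}

\begin{proof}
Let $P=\nabla\log a$, $P_0=\nabla\log b$ and $\cA(P)=|P|^{p-2}P$. For a Lipschitz $\varphi\geq0$ with compact support, test the equation for $a$ with $\varphi a$ and the one for $b$ with $\varphi a^pb^{1-p}$. Subtracting,
\[
\int a^p(\cA(P)-\cA(P_0))\cdot\nabla\varphi+\int\varphi a^p\big(|P|^p-p\cA(P_0)\cdot P+(p-1)|P_0|^p\big)\leq\int\varphi a .
\]
The second integrand is nonnegative by Young's inequality. Hence
\begin{equation}\label{e:linear}
-\operatorname{div}(\mathsf M\nabla z)\leq a,\qquad\mathsf M=a^p\int_0^1D\cA(P_0+t(P-P_0))\,dt .
\end{equation}
The matrix $\mathsf M$ is symmetric, with eigenvalues comparable to $a^p(|P|+|P_0|)^{p-2}\approx a^pd^{2-p}$.

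Let $\nu$ be the measure with density $(a/d)^p$. For $r\leq R$ we claim that
\begin{equation}\label{e:nu}
\nu(Q_r)\approx r^{n-p}a(A_r)^p .
\end{equation}
The lower bound follows from $|\nabla\log a|\leq K/d$. For the upper bound, the Carleson estimate and $a\geq d^{p'}/K$ give $a\leq Ca(A_r)$ on $Q_{2r}$. Then \eqref{e:hardy} and Caccioppoli's inequality give $\nu(Q_r)\leq Cr^{n-p}a(A_r)^p+Cr^na(A_r)$, and the first term dominates. The same estimate holds with $\xi$ replaced by any point of $\Gamma\cap\overline{Q_R}$.

From \eqref{e:nu} we deduce a weighted Hardy inequality: for Lipschitz $\varphi$ with compact support in $Q_R$,
\begin{equation}\label{e:whardy}
\int\varphi^2\,d\nu\leq C\int d^2|\nabla\varphi|^2\,d\nu .
\end{equation}
Indeed, integrating along the rays of the cone $\mathcal C=\{x_n>2(L+1)|x'|\}$ gives
\[
\varphi^2(y)\leq C\int_{y+\mathcal C}|\nabla\varphi^2(x)|\,|x-y|^{1-n}\,dx .
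\]
If $x\in y+\mathcal C$, then $d(y)<d(x)$ and $|x'-y'|<d(x)$. The integral of $|x-y|^{1-n}d\nu(y)$ over such $y$ is at most $Cd(x)^{1-p}a(x)^p$: use $|\nabla\log a|\leq K/d$ where $|x-y|\leq cd(x)$, and \eqref{e:nu} elsewhere. So $\int\varphi^2d\nu\leq C\int d\,|\varphi||\nabla\varphi|\,d\nu$ by Fubini's theorem, and \eqref{e:whardy} follows.

Put $\gamma=\min\{2,p'\}$, $\vartheta=d^pa^{1-p}$ and $\vartheta_r=\vartheta(A_r)\leq C$. Then $a\,dx=\vartheta\,d\nu$ and $\vartheta^{p'}d\nu=d^{p'}dx$. By \eqref{e:nu} and Jensen's inequality,
\begin{equation}\label{e:rh}
\fint_{Q_r}\vartheta^\gamma\,d\nu\leq C\vartheta_r^\gamma .
\end{equation}

Let $l\in\R$, $w=(z-l)_+$, and let $\eta$ be a cutoff with compact support in $Q_R$. Test \eqref{e:linear} with $((w+t)^{\gamma-1}-t^{\gamma-1})\eta^2$, apply \eqref{e:whardy} to $(w+t)^{\gamma/2}\eta$, and let $t\to0$. This gives
\[
\int w^\gamma\eta^2\,d\nu\leq C\int w^\gamma d^2|\nabla\eta|^2\,d\nu+C\int\vartheta w^{\gamma-1}\eta^2\,d\nu ,
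\]
and by Young's inequality the last term may be replaced with $C\int\vartheta^\gamma\eta^2d\nu$. The cutoff need not vanish on $\Gamma$. To see this, multiply it by the function which is $0$ for $d<t^2$, is $1$ for $d>t$, and is linear in $\log d$ in between. As $|\nabla z|\leq K/d$, we have
\begin{equation}\label{e:log}
|z-z(A_R)|\leq C\log(2R/d)\quad\text{in }Q_R,
\end{equation}
so the resulting error is $O\big(|\log t|^{\gamma-2}\nu(Q_R\cap\{d<t\})\big)$, which tends to $0$ with $t$. Using \eqref{e:nu} and \eqref{e:rh}, we arrive at
\begin{equation}\label{e:cacc}
\fint_{Q_{r/4}}(z-l)_+^\gamma\,d\nu\leq C\fint_{Q_{r/2}}(z-l)_+^\gamma\,\frac{d^2}{r^2}\,d\nu+C\vartheta_r^\gamma\qquad(r\leq R).
\end{equation}

Now let $r_k=4^{-k}R$ and $l_0=z(A_R)$, and let $\tau\leq\frac14$ be small. Given $l_k$, define $\delta_k\geq0$ by
\[
\delta_k^\gamma=\fint_{Q_{r_k}}(z-l_k)_+^\gamma\,\frac{d^2}{r_k^2}\,d\nu .
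\]
By \eqref{e:log}, $\delta_0\leq C$. In $Q_{r_k}\cap\{d>\tau r_k/2\}$ the inequality \eqref{e:linear} is uniformly elliptic, with constants depending on $\tau$. The local maximum estimate \cite[Theorem 8.17]{GT} gives
\[
z\leq l_{k+1}:=l_k+C_\tau(\delta_k+\vartheta_{r_k})\qquad\text{in }Q_{r_k/2}\cap\{d\geq\tau r_k\}.
\]
Thus only the set $\{d<\tau r_k\}$ contributes to $\delta_{k+1}$, and by \eqref{e:cacc}
\[
\delta_{k+1}^\gamma\leq16\tau^2\fint_{Q_{r_k/4}}(z-l_k)_+^\gamma\,d\nu\leq C\tau^2(\delta_k^\gamma+\vartheta_{r_k}^\gamma),
\]
with $C$ independent of $\tau$. Fix $\tau$ so that $\delta_{k+1}\leq\frac12(\delta_k+\vartheta_{r_k})$. Summing,
\[
z(A_{r_{k+1}})\leq l_{k+1}\leq z(A_R)+C+C\sum_{j\leq k}\vartheta_{r_j}.
\]
Choose $k$ with $r_{k+1}<r\leq r_k$. Then $z(A_r)\leq z(A_{r_{k+1}})+C$, and the sum is at most $C+C\int_r^R\vartheta_s\frac{ds}s$. This is the conclusion.
\end{proof}

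\subsection{The lower bound lemma}

\begin{lemma}\label{l:lower}
Let $v$ be admissible with $\Delta_pv\leq-1$. Let $|\xi'|<\frac12$ and $\lambda(r)=\inf_{Q_r}v/h$. Then for $r\leq R_0$,
\[
\lambda(r/2)^{p-1}\geq\lambda(r)^{p-1}+c\,\frac{r^p}{h(A_r)^{p-1}} .
\]
\end{lemma}

\begin{proof}
Write $\vartheta=r^ph(A_r)^{1-p}$, $\lambda=\lambda(r)$ and $\lambda'=\lambda(r/2)$. Rescale $Q_r$ to $Q_1$ and divide $v$ and $h$ by $h(A_r)$, so that $\Delta_pv\leq-\vartheta$. In $Q_1$ we have $h\leq C$, and Harnack chains give $h^\alpha\geq cd^{1/2}$ for some $\alpha=\alpha(n,p,L)>0$. The supersolution $\vartheta^{-1/(p-1)}v$ is at least $cd^{p'}$ there. By Theorem \ref{t:main} with $f=0$, applied on small balls, it is at least $ch$ in $Q_{1/2}$. So $(\lambda')^{p-1}\geq c_0\vartheta$, which proves the lemma if $c_0\vartheta\geq2\lambda^{p-1}$.

Suppose then that $c_0\vartheta<2\lambda^{p-1}$. Let $\chi$ be a smooth function with $\|\chi\|_{C^2}\leq C$, equal to $1$ on $Q_{1/2}$ and to $-\sup_{Q_1}h^\alpha$ on $\partial Q_1\setminus\Gamma$. For small $t>0$ consider
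\[
H=h+th^{1+\alpha},\qquad\Psi=He^{t\chi}.
\]
We have $\Psi\leq h$ on $\partial Q_1$ and $\Psi\geq(1+t)h$ in $Q_{1/2}$. By \eqref{e:LN},
\[
\Delta_pH\geq cth^{\alpha-1}|\nabla h|^p\geq ct\,d^{\frac12-p}H^{p-1}.
\]
For a positive function $W$, the quantity $d^pW^{1-p}\Delta_pW$ is a smooth function of the pair $(d\,\nabla\log W,\ d^2D^2\log W)$ as long as the first entry is nonzero. For $W=H$ this pair is bounded and its first entry is bounded away from zero. Passing from $H$ to $\Psi$ changes the pair by at most $Ctd$. Hence, for $t\leq t_0(n,p,L)\leq1$,
\[
d^p\Psi^{1-p}\Delta_p\Psi\geq t\,(cd^{1/2}-Cd).
\]
The right side is positive for small $d$, so $\Delta_p\Psi\geq-C_1t$ in all of $Q_1$. Take $t=c_1\vartheta\lambda^{1-p}$ with $c_1=\min\{1/C_1,c_0t_0/2\}$. Then $\Delta_p(\lambda\Psi)\geq-\vartheta$, and the comparison principle gives $v\geq\lambda\Psi$. Therefore $(\lambda')^{p-1}\geq(1+t)^{p-1}\lambda^{p-1}\geq\lambda^{p-1}+c\vartheta$.
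\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lip}]
(a) Write $x=A_r$ with $|\xi'|<\frac12$, and note that $\Theta\geq c$. If $r\geq R_0/2$, then $h(x)$ and $\Theta(x)$ are comparable to $1$, and both bounds follow from the standard estimates. So let $r<R_0/2$. The lower bound follows by summing Lemma \ref{l:lower} over the radii $2^{-j}R_0>2r$, since by the Harnack inequality the resulting sum is comparable to $\Theta(x)$.

For the upper bound, let $a$ solve $\Delta_pa=-1$ in $D_{7/8}$ with $a=v$ on the boundary. By the Carleson estimate and comparison, $v\leq a\leq C$. In $D_{3/4}$ we have $a\geq cd^{p'}$, and hence $|\nabla\log a|\leq C/d$ by \eqref{e:harnack}. In view of \eqref{e:LN}, Lemma \ref{l:upper} applies to $a$ and $b=h$ for any $R\leq R_0$. We choose $R$ as an exit time, as in \cite{KuM}. Fix $C_2\geq1$ so that the inequality
\[
a(A_R)\leq C_2\,\Theta(x)^{\frac1{p-1}}h(A_R)
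\]
holds for $R=R_0$, and let $R$ be the smallest number in $[r,R_0]$ for which it holds. The reverse inequality holds on $(r,R)$, so $\int_r^R(s/a(A_s))^{p-1}ds\leq1$. The lemma now gives
\[
\frac{a(x)}{h(x)}\leq C\,\frac{a(A_R)}{h(A_R)}\leq C\,\Theta(x)^{\frac1{p-1}} .
\]

(b) By (a) it is enough to show that $u\geq ch$ in $D_\rho$. Constants now depend also on $K$ and $\rho$. Let $\rho_1=\frac12(\rho+\frac12)$. From $\Theta\leq K$ and the Harnack inequality we get $h\geq cd^{p'}$ in $D_{1/2}$.

We first construct a strict subsolution. Minimize $\int_{D_{1/2}}|\nabla b|^p+h^{1-p}|b|^p$ over $b\in h+W^{1,p}_0(D_{1/2})$; the energy is finite at $b=h$. By truncation the minimizer has $0\leq b\leq h$, and it solves
\[
\Delta_pb=h^{1-p}b^{p-1},\qquad\text{where }h^{1-p}\leq Cd^{-p}.
\]
Hence $b>0$, and $|\nabla\log b|\leq C/d$ on each smaller box. Multiply $b$ by a constant so that $b(e_n/4)=1$. As in Remark \ref{r:carleson}, $b\leq C$ on each smaller box. Being a subsolution which vanishes on $\Gamma$, it then satisfies $b\leq Cd^\alpha$ in $D_{\rho_1}$ for some $\alpha>0$. Lemma \ref{l:upper}, with $a=h$ and a fixed small $R$, gives $\log(h/b)\leq C+C\Theta\leq C$. Thus
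\[
b\geq ch\geq cd^{p'},\qquad\Delta_pb\geq c_2>0\qquad\text{in }D_{\rho_1}.
\]

Fix $R$ so small that $B_{2R}(\xi)\cap\{d>0\}\subset D_{\rho_1}$ whenever $\xi\in\Gamma$ and $|\xi'|\leq\rho$. Let $\tilde u=u/\tau$, with $\tau$ to be chosen, and assume $\epsilon_0\leq\tau^{p-1}\min\{1,2^{1-p}c_2\}$. We check (P1-4) on $B_R(\xi)$ for the pair $\tilde u,b$, with $f=0$. Property (P1) is Caccioppoli's inequality, and (P2) holds by the choice of $\epsilon_0$. Property (P4), with $\ell_k=2^{-k/p'}$ and $\theta_k=0$, follows from $b\geq cd^{p'}$ and \eqref{e:hardy}. For (P3), let $W=\tilde u+d^{p'}$ and test $\Delta_p\tilde u\leq1$ with $|\phi|^pW^{1-p}$, where $\phi$ is smooth with compact support. Since $|\nabla d^{p'}|\leq CW/d$ and $W^{1-p}\leq d^{-p}$, Young's inequality and \eqref{e:hardy} give
\[
\int|\nabla\tilde u|^pW^{-p}|\phi|^p\leq C\int|\nabla\phi|^p+C\int\frac{|\phi|^p}{d^p}\leq C\int|\nabla\phi|^p .
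\]
As $W\leq Cb$ on $\{b>\tilde u\}$, this is (P3).

Let $\delta$ be given by Theorem \ref{t:abstract}; it does not depend on $\tau$. Choose $d_1<R/2$ so that $b\leq\delta$ in $D_{\rho_1}\cap\{d<d_1\}$. By \eqref{e:harnack}, $u\geq c$ on a small ball about $e_n/2$. If $\epsilon_0$ is small, the weak Harnack inequality for $\Delta_pu\leq\epsilon_0$, applied along chains of balls, gives $u\geq c_3>0$ in $D_{\rho_1}\cap\{d\geq d_1\}$. Take $\tau=c_3/C$, where $C$ bounds $b$, and decrease $\epsilon_0$ as required above. Then in $D_{\rho_1}$ we have $b\leq\tilde u$ where $d\geq d_1$, and $b\leq\tilde u+\delta$ everywhere. Theorem \ref{t:abstract} gives $b\leq2\tilde u$ on each $B_{R/2}(\xi)$, and hence on $D_\rho$. So $u\geq ch$ there.

(c) Solve $\Delta_pv=-1$ in $D_1$ with boundary values a large multiple of $d$, so that $v(e_n/2)\geq1$. By (a), $v/v(e_n/2)$ has the required properties.
\end{proof}

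\section{Optimality of the growth condition}

Throughout this section $p$ and $\omega$ are as in Theorem \ref{t:sharp}, and constants may depend on $n,p,\omega$. The idea is that on an annulus where $u$ is almost constant, the right hand side raises $v/u$ by $\epsilon$ rather than by $\epsilon^{p-1}$. Since $p<n$, a much smaller piece of boundary can be placed inside the annulus without disturbing $u$ on it, and it inherits the gain.

\subsection{A radial model}

Let $r_j=2^{-j}$ and $\omega_j=\omega(r_j)$. Our monotonicity assumptions give $2^{-p'}\omega_j\leq\omega_{j+1}\leq\frac12\omega_j$.

\begin{lemma}\label{l:seq}
There are numbers $g_j\geq cr_j^{p'}$, $j\geq0$, with the following properties.
\begin{enumerate}[\rm(i)]
\item The sequence $\Phi_j=r_j^{n-p}g_j^{p-1}$ is nonincreasing.
\item The sums $S_j=\sum_{i\geq j}g_i$ are finite, and $\sum_jr_j^pg_j^{2-p}/S_j=\infty$.
\item For infinitely many $N$, we have $\max_{j\leq i<N}g_i\geq\omega_j$ for all $j<N$.
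\end{enumerate}
\end{lemma}

\begin{proof}
If $\int_0^1\epsilon^{p-1}\frac{dr}r=\infty$, take $g_j=\omega_j$. Then $S_j\leq2\omega_j$, the terms in (ii) are at least $\frac12\epsilon(r_j)^{p-1}$, and the other properties are clear.

Otherwise the second term in \eqref{e:div} has infinite integral, and we define $g_j$ in consecutive blocks, the first starting at $0$. On a block starting at $k$, set
\[
g_j=r_k^{p'}\,2^{(j-k)\frac{n-p}{p-1}},
\]
and end the block at the first $j\geq k$ with $g_j\geq\omega_k$. On this block $\Phi_j=r_k^n$, which gives (i). Property (iii) holds whenever $N$ starts a block. The block has length at most $C\log(2+1/\epsilon(r_k))$, and the sum of $g_j$ over it is at most $C\omega_k$. It follows that $S_k\leq C\omega_k$, and
\[
\frac{r_k^pg_k^{2-p}}{S_k}=\frac{r_k^{p'}}{S_k}\geq c\,\epsilon(r_k)\geq c\sum_{j\text{ in the block}}\frac{\epsilon(r_j)}{\log(2+1/\epsilon(r_j))}.
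\]
Summing over the blocks gives (ii).
\end{proof}

Fix a large $N$ as in (iii), and let $\mathcal R=\{r_N<|x|<1\}$. Let $U$ be the continuous increasing radial function on $\overline{\mathcal R}$ with
\[
U(r_N)=0,\qquad r^{n-1}U'(r)^{p-1}=\Phi_j\quad\text{for }r_{j+1}<r<r_j .
\]
Then $U'\approx g_j/r_j$ on that interval. By (iii), with constants independent of $N$,
\begin{equation}\label{e:U}
U(r_j)\leq CS_j,\qquad U(r)\geq c\,\omega(r-r_N).
\end{equation}
(On the innermost interval we used $g_{N-1}\geq\omega_{N-1}$ and the monotonicity of $\omega(r)/r$.) By (i),
\[
\Delta_pU=\mu:=\sum_{j=1}^{N-1}(\Phi_{j-1}-\Phi_j)\,r_j^{1-n}\,\mathcal H^{n-1}|_{\partial B_{r_j}}\geq0 .
\]

\subsection{The perforation lemma}

We now replace the measure $\mu$ by many small holes, in the spirit of Cioranescu and Murat \cite{CM}. We use three known facts. Let
\[
\mathbf W^\mu(x,r)=\int_0^r\big(s^{p-n}\mu(B_s(x))\big)^{\frac1{p-1}}\frac{ds}s
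\]
be the Wolff potential of a measure $\mu\ge0$. First, $\|\mu\|_{W^{-1,p'}(\R^n)}^{p'}\leq C\int\mathbf W^\mu(x,1)\,d\mu$ by \cite{HW}. Second, if $z\geq0$ is continuous and $-\Delta_pz=\mu$ in $B_{3r}(x)$, then by \cite{KM}
\begin{equation}\label{e:KM}
z(x)\leq C\inf_{B_r(x)}z+C\,\mathbf W^\mu(x,2r).
\end{equation}
Third, if a sequence converges weakly in $W^{1,p}$ and its $p$-Laplacians are bounded as measures, then its gradients converge in $L^s$ for every $1\le s<p$ by \cite{BM}.

\begin{lemma}\label{l:holes}
For all small $t>0$ there are an open set $\Omega_t\subset\mathcal R$ with $C^1$ boundary and a function $u_t\in C(\overline{B_1})$ with the following properties. The function $u_t$ is positive and $p$-harmonic in $\Omega_t$, vanishes on $B_1\setminus\Omega_t$, and equals $U$ on $\partial B_1$. As $t\to0$, it converges to $U$ locally uniformly in $\mathcal R\setminus\operatorname{supp}\mu$. Moreover, $C_0u_t$ satisfies \eqref{e:growth} with $\kappa=\kappa(n)$, where $C_0$ is independent of $N$ and $t$.
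\end{lemma}

\begin{proof}
Until the last paragraph, constants may depend on $N$. Let $\{x_i\}$ be a maximal $t$-separated subset of $\operatorname{supp}\mu$, and let $\mu_i\approx t^{n-1}$ be the masses of the cells of a corresponding nearest point partition. Define $a$ by $a^{n-p}=t^{n-1}/H$, where $H$ is a large constant chosen below; note that $a/t\to0$. Let $U_t$ solve
\[
\Delta_pU_t=\mu^t:=\sum_i\frac{\mu_i}{|B_a|}\mathbf 1_{B_a(x_i)}\quad\text{in }\mathcal R,\qquad U_t=U\quad\text{on }\partial\mathcal R .
\]
Put $\mathcal R_t=\mathcal R\setminus\bigcup_iB_{t/4}(x_i)$. For $s\geq t/8$ we have $\mu^t(B_s(x))\leq Cs^{n-1}$. For $s<t/8$ we have $\mu^t(B_s(x))\leq Ct^{n-1}\min\{1,(s/a)^n\}$, and this measure is zero if $x\in\mathcal R_t$. Therefore
\[
\mathbf W^{\mu^t}(x,1)\leq C(H)\quad\text{for all }x,\qquad\mathbf W^{\mu^t}(x,r)\leq Cr\quad\text{for }x\in\mathcal R_t .
\]
By the first fact above, $U_t$ is bounded in $W^{1,p}(\mathcal R)$. By the third, every weak limit has $p$-Laplacian $\mu$, and so equals $U$ by uniqueness. Thus $U_t\to U$ in $L^p$, and uniformly away from $\operatorname{supp}\mu$.

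We claim that $\sup_{\mathcal R_t}|U_t-U|\to0$. Let $y_t\in\mathcal R_t$ tend to $y\in\operatorname{supp}\mu$. Fix a small $r$ and put $M_r=\sup_{B_{5r}(y)}U$. The subsolutions $(U_t-M_r)_+$ tend to $0$ in $L^p(B_{5r}(y))$, so $z=M_r+r-U_t$ is nonnegative in $B_{4r}(y)$ for small $t$. As $U$ is Lipschitz, $\inf_{B_r(y_t)}z\leq Cr+o(1)$. Then \eqref{e:KM} gives $0\leq z(y_t)\leq Cr+o(1)$. Since $r$ is arbitrary, $U_t(y_t)\to U(y)$, which proves the claim.

Let $\Psi$ be the radial solution of $-\Delta_p\Psi=|B_1|^{-1}\mathbf 1_{B_1}$ in $\R^n$ which tends to $0$ at infinity. It exists because $p<n$, and it is positive with $\Psi'<0$ away from the origin. Let $c_i=(\mu_ia^{p-n})^{1/(p-1)}\approx H^{1/(p-1)}$, and fix $H$ so that $c_i\Psi(1)\geq U(1)+1$. By the claim and the comparison principle in $B_{t/4}(x_i)$,
\[
U_t(x_i+ay)=U(x_i)-c_i\Psi(y)+o(1)\qquad\text{for }|y|\leq\frac t{4a},
\]
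uniformly in $i$ and $y$. By interior $C^{1,\alpha}$ estimates, the error also tends to $0$ in $C^1$ for bounded $y$. Let $\varrho_i$ solve $c_i\Psi(\varrho_i)=U(x_i)$. Since $U(r_{N-1})\leq U(x_i)\leq U(1)$, these numbers lie in a compact subset of $(1,\infty)$.

Hence the set $\{U_t\leq0\}\cap B_{t/4}(x_i)$ is a single hole, which contains $B_a(x_i)$ and, after rescaling by $a$, is $C^1$ close to a ball of radius $\varrho_i$. In the rest of $B_{t/4}(x_i)$, the function $U_t$ is at least the distance to the hole. Indeed, its radial derivative is at least $c/a$ for $1\leq|y|\leq2\varrho_i$, and $U_t\geq c\geq t$ further out. On $\mathcal R_t$ we have $U_t\geq U/2$; this follows from the claim for $|x|\geq\frac32r_N$, and then from the comparison principle for $|x|<\frac32r_N$. We let $\Omega_t=\{x\in\mathcal R:U_t>0\}$ and $u_t=(U_t)_+$, extended by zero. By \eqref{e:U} and $\omega(r)\leq\omega(1)r$,
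\[
u_t\geq c\,\omega(\operatorname{dist}(\cdot,B_1\setminus\Omega_t))\quad\text{in }\Omega_t,\qquad\text{with }c\text{ independent of }N .
\]

It remains to see that for small $t$ the boundary $\partial\Omega_t$ is porous, with a constant depending only on $n$. Any ball $B_r(x)\subset B_1$ contains a ball of radius $c(n)r$ which misses all the spheres $\partial B_{r_j}$. If $r\geq t/4$, half of that ball misses the holes too, because they have size $O(a)=o(t)$. If $r<t/4$, then $B_r(x)$ meets at most one component of $\partial\Omega_t$, and each component is $C^1$ close to a round sphere. This proves porosity, and \eqref{e:growth} follows since $\omega(cr)\geq c^{p'}\omega(r)$ for $c\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Let $v_t$ solve $\Delta_pv_t=-1$ in $\Omega_t$ with $v_t=u_t$ on $\partial\Omega_t$, and extend it by zero. Then $u_t\leq v_t\leq C_1$, with $C_1\geq1$ independent of $N$ and $t$. The pair $C_0u_t$, $v_t/C_1$ satisfies \eqref{e:setting}, \eqref{e:growth} and the required equations. So if the theorem were false, there would be a $T$ such that $v_t\leq Tu_t$ in $B_{1/2}$, for every $N$ as above and all small $t$. Fix $N$ and set
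\[
\lambda_j=\liminf_{t\to0}\ \inf_{\Omega_t\cap B_{r_j}}\frac{v_t}{u_t}\in[1,T],\qquad1\leq j\leq N-1 .
\]

Let $\psi\geq0$ be smooth and supported in $(\frac35,\frac9{10})$, with $\psi(\frac34)=1$. For $j\leq N-2$ consider the radial function
\[
Z=\lambda_jU+\alpha_j\psi(|x|/r_j),\qquad\alpha_j=c_Tr_j^pg_j^{2-p},
\]
on the annulus $\frac35r_j<|x|<\frac9{10}r_j$. Since $g_j\geq cr_j^{p'}$, we have $\alpha_j\leq Cc_Tg_j$. For small $c_T$ this gives $cg_j/r_j\leq Z'\leq CTg_j/r_j$. In the formula
\[
\Delta_pZ=(Z')^{p-2}\Big[(p-1)Z''+\frac{n-1}rZ'\Big]
\]
the bracket is linear in $Z$ and vanishes for $U$. Hence $|\Delta_pZ|\leq C(T)(g_j/r_j)^{p-2}\alpha_jr_j^{-2}\leq1$, if $c_T$ is small in terms of $T$.

On the boundary of the annulus $v_t\geq Z-o(1)$, and by comparison the same holds inside. On the sphere $|x|=\frac34r_j$ this gives $v_t/u_t\geq\lambda_j+\alpha_j/U(r_j)-o(1)$. Since $v_t$ is a supersolution, this bound extends to all of $\Omega_t\cap B_{3r_j/4}$. By \eqref{e:U}, $\lambda_{j+1}\geq\lambda_j+c\,\alpha_j/S_j$, and so
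\[
T\geq c\,c_T\sum_{j=1}^{N-2}\frac{r_j^pg_j^{2-p}}{S_j},
\]
with constants independent of $N$. For large $N$ this contradicts Lemma \ref{l:seq}(ii).
\end{proof}

\end{document}
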